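# Weyl's law and localization inside the island of a quantum linked twist map

Claude

*Autonomous unpublished manuscript*

## Abstract

A linked twist map of the torus acts as the identity on a rectangle. Marklof and O'Keefe proved that the corresponding proportion of quantum eigenstates localise in this island and have eigenphases tending to zero. We resolve this cluster. Apart from an explicit space of invariant vectors, present only for large islands, almost all island states concentrate on single convex curves. Their eigenphases are exponentially small, and the exponent is a Mahler measure. Curves and exponents are explicit and do not depend on the twists. No genericity assumption is needed. For almost every integration constant in the quantization, the result holds for every non-invariant island state, and island and complement separate with an error $O(\log^2N)$ in place of $o(N)$.

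## 1. Introduction

A quantum map attaches to an area preserving map $\Phi$ of the torus a sequence of unitary $N\times N$ matrices $U$. Let $\varphi_1,\dots,\varphi_N$ be an orthonormal basis of eigenstates, labelled so that
$$U\varphi_j=e^{2\pi i\theta_j}\varphi_j,\qquad |\theta_1|\le|\theta_2|\le\dots\le|\theta_N|\le\tfrac12 .\tag{1.1}$$
Percival [15] predicted that, in a divided phase space, these states fall into regular and chaotic families as $N\to\infty$. Marklof and O'Keefe [14] proved this, under a condition on the quantization, for maps with one ergodic component which are periodic elsewhere. Their application is to linked twist maps. In their main example, $\Phi$ is the identity on the square $\mathcal D_1=(0,\frac12)^2$ and is ergodic on its complement $\mathcal D_0$. Three quarters of the eigenstates equidistribute on $\mathcal D_0$. The other quarter localise in $\mathcal D_1$, and their eigenphases form an atom at $0$ in Weyl's law.

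That theorem does not say where in the island the latter states live, or how small their eigenphases are. The classical dynamics gives no indication, since every point of the island is fixed. The correspondence principle cannot decide the matter either: after a perturbation of norm $o(1)$, any basis of the cluster is an eigenbasis. The question must therefore be put to a specific quantization, and we answer it for the one constructed in [14].

In the above example, let $\Gamma_x$ be the curve
$$\sin 2\pi p\,\sin2\pi q=E(x)\tag{1.2}$$
in $\mathcal D_1$, where $E(x)$ is chosen so that the enclosed area is $x$. We show that whenever $j/N\to x\in(0,\frac14)$,
$$\lim_{N\to\infty}\frac1N\log\frac1{|\theta_j|}=\int_0^1\!\!\int_0^1\log\big|4\big(\sin2\pi p\,\sin 2\pi q-E(x)\big)\big|\,dp\,dq\tag{1.3}$$
(Theorem 6.3). Our main result is that, once $o(N)$ indices are removed, **the eigenstate $\varphi_j$ concentrates on the curve $\Gamma_x$** (Theorem 7.1). Both theorems hold for islands of any size and for all values of the integration constants in the quantization. They cover the co-rotating twists of Burton and Easton [6] and the counter-rotating twists of Przytycki [16], and they do not use ergodicity.

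For almost every integration constant more is true (Section 8). No indices need be removed. The island states number $N/4+O(\log^2N)$, and all other states together have mass $O(\log^2N)$ in the island. The smallest non-zero $|\theta_j|$ is $\exp(-(4\mathsf G/\pi+o(1))N)$, where $\mathsf G$ is Catalan's constant. For a random constant the limit measures are absolutely continuous along $\Gamma_x$, so the states do not concentrate on sets of zero length. We do not determine the density of an individual state along its curve.

After [14], Rivière [17] and Galkowski [8] obtained equidistribution results on the ergodic part of a mixed system, and Gomes [10] established Percival's splitting for almost every mushroom billiard in a one-parameter family. For almost every parameter, Gomes and Hassell [11] found eigenfunctions with positive mass on KAM tori, and Li and Zworski [13] found bouncing ball modes in ergodic billiards. In these works the sets carrying the eigenfunctions are singled out by the classical motion. The curves (1.2) are instead selected by tunnelling into the chaotic component. Non-rigorous predictions for such tunnelling rates are given in [2], and eigenphase clusters of polygonal islands are discussed in [20]. To our knowledge, no earlier theorem describes the eigenstates or the splittings within the cluster of [14].

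The proof compares $|U-1|$ with a sum of two projections, whose spectrum is governed by a contiguous submatrix of the Fourier matrix. Barnett [3] gave explicit exponential lower bounds for the condition numbers of such submatrices, and Shah and Urschel [18] found the exact rate in the square case. We need all the singular values and the location of the singular vectors. These are derived in Section 4 from Grünbaum's commuting tridiagonal matrix [12], in the spirit of Slepian [19]; that section is a tool, and we claim no priority for it. The new step is the comparison itself (Sections 5 and 6). It can only fail through resonances with the chaotic component. We show that these resonances are eigenvalues of a second quantum map, on a two-sheeted phase space, and that Weyl's law for this second map makes them rare.

## 2. Set-up

Put $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=\exp(2\pi ix)$, and let $\mu$ be Lebesgue measure on $\mathbb T^2$. We regard vectors in $\mathbb C^N$ as functions of $Q\in\mathbb Z/N\mathbb Z$. For a function $F$ on $\mathbb T$, let $F(\hat q)$ be multiplication by $F(Q/N)$, and let $F(\hat p)$ multiply the plane wave $e(PQ/N)$ by $F(P/N)$. Thus $e(\hat p)\psi(Q)=\psi(Q+1)$. The Weyl quantization
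$$\operatorname{Op}(a)=\sum_{m,n\in\mathbb Z}\hat a(m,n)\,e\Big(\frac{mn}{2N}\Big)e(n\hat q)\,e(m\hat p),\qquad a\in C^\infty(\mathbb T^2),$$
satisfies [14, §3]
$$\operatorname{Op}(a)^*=\operatorname{Op}(\bar a),\qquad\|\operatorname{Op}(a)\operatorname{Op}(a')-\operatorname{Op}(aa')\|\to0,\qquad \tfrac1N\operatorname{Tr}\operatorname{Op}(a)\to\int a\,d\mu.\tag{2.1}$$

The Husimi measure $m_\psi$ is a positive measure of mass $\|\psi\|^2$. It is a quadratic form in $\psi$, and $\int a\,dm_\psi=\langle\operatorname{Op}(a)\psi,\psi\rangle+O_a(\|\psi\|^2/N)$; see [5]. A sequence of unit vectors *concentrates* on a closed set if every weak limit of its Husimi measures is supported there.

Let $I_1,I_2\subset\mathbb T$ be arcs with lengths $\ell_1,\ell_2\in(0,1)$ and midpoints $p_0,q_0$. Let $V_i:\mathbb T\to\mathbb R$ vanish on $I_i$ and be smooth outside a closed null set, and put $f_i=-V_i'$. The linked twist map is $\Phi=\Psi_1\circ\Psi_2$, where
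$$\Psi_1(p,q)=(p,\,q-f_1(p)),\qquad\Psi_2(p,q)=(p+f_2(q),\,q).$$
Its quantization is
$$U=U_1U_2,\qquad U_1=e(-NV_1(\hat p)),\qquad U_2=e(-NV_2(\hat q)).$$
This is the quantization of [14], up to a sign convention in the Fourier transform which replaces $V_1(p)$ by $V_1(-p)$. The *twist condition* is that one of the following holds for almost every $(p,q)\in I_1^c\times I_2^c$:
$$\text{(i)}\quad f_1'(p)f_2'(q)<0,\qquad\text{or}\qquad\text{(ii)}\quad f_1'(p)f_2'(q)\ge4.\tag{T}$$
It is used only in Sections 6 and 7. The example of the introduction has $f_1'=-2$ and $f_2'=2$ outside the arcs.

Put $b_i=\cos\pi\ell_i$ and
$$h_1(p)=\cos2\pi(p-p_0)-b_1,\qquad h_2(q)=\cos2\pi(q-q_0)-b_2,\qquad H(p,q)=h_1(p)h_2(q).$$
The function $H$ is positive precisely in the interiors of the island $\mathcal D_1=I_1\times I_2$ and of the opposite rectangle $I_1^c\times I_2^c$. Its maxima there are $E_+=(1-b_1)(1-b_2)$ and $E_-=(1+b_1)(1+b_2)$. For $E\ge0$, let $\mathcal D(E)$ and $\mathcal D'(E)$ be the parts of $\{H>E\}$ in the island and in the opposite rectangle, respectively.

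For $0\le x\le\ell_1\ell_2$ define $E(x)\in[0,E_+]$ by $\mu(\mathcal D(E(x)))=x$, and put $E(x)=0$ for larger $x$. Let
$$\Gamma_x=\{z\in\overline{\mathcal D_1}:H(z)=E(x)\}.$$
Since $\log H$ is strictly concave inside $\mathcal D_1$, this is a smooth convex closed curve for $0<x<\ell_1\ell_2$. Finally, set
$$\tau(E)=\int_{\mathbb T^2}\log|4(H-E)|\,d\mu,\qquad E_*=\min(E_+,E_-),\qquad x_*=\max(0,\ell_1+\ell_2-1).$$

**Lemma 2.1.** *(a) The function $\tau$ is continuous and strictly increasing on $[0,\infty)$, and $\tau(0)=0$.*

*(b) For $0\le E\le E_*$ we have $\mu(\mathcal D(E))-\mu(\mathcal D'(E))=\ell_1+\ell_2-1$. In particular $E(x_*)=E_*$.*

*Proof.* Jensen's formula gives $\int\log|h_2|\,dq=-\log2$ and
$$\int_{\mathbb T}\log|H-E|\,dp=\log\frac{|h_2(q)|}2+\gamma_E(q),\qquad\gamma_E=\operatorname{arccosh}\max\Big(1,\Big|b_1+\frac E{h_2}\Big|\Big).\tag{2.2}$$
Hence $\tau(E)=\int\gamma_E\,dq$. Since $|b_1|<1$, the integrand vanishes at $E=0$ and is non-decreasing in $E\geq0$. It is strictly increasing where positive, and it is positive exactly where $\max_pH(p,q)<E$. With dominated convergence this proves (a).

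The identity in (b) is clear for $E=0$. For $0<E<E_*$, the quartic
$$F(y)=\big(1-(y+b_2)^2\big)\big(y^2-(b_1y+E)^2\big)$$
has the roots
$$y_1=-1-b_2<y_2=-\frac E{1+b_1}<y_3=\frac E{1-b_1}<y_4=1-b_2.$$
Integrate first in $p$ and substitute $y=h_2(q)$. The derivatives of the two areas are then $-\pi^{-2}\int_{y_3}^{y_4}F^{-1/2}dy$ and $-\pi^{-2}\int_{y_1}^{y_2}F^{-1/2}dy$. Now $F^{-1/2}$ has a holomorphic branch off these two segments, and it is $O(|y|^{-2})$ at infinity. By Cauchy's theorem the two integrals are equal. ∎

Define the projections $P_1=\chi_{I_1}(\hat p)$, $P_2=\chi_{I_2}(\hat q)$ and $P_i^\perp=1-P_i$, and put
$$G=P_1^\perp+P_2^\perp.$$
The rank of $P_i$ is $n_i=\ell_iN+O(1)$. Vandermonde matrices with distinct nodes have full rank, so
$$\dim\ker G=\max(0,n_1+n_2-N),\qquad\dim\ker(2-G)=\max(0,N-n_1-n_2).\tag{2.3}$$
Every vector in $\ker G$ is fixed by $U$. These are the $x_*N+O(1)$ invariant states mentioned in the abstract. Their basis is arbitrary, so they must be left out of any statement about curves.

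## 3. Measurable symbols

We need a calculus that admits spectral projections. The following one is close to that of generalised locally Toeplitz sequences [9].

Put $\|X\|_2=(N^{-1}\operatorname{Tr}X^*X)^{1/2}$. A sequence of matrices $X$, bounded in operator norm, *has symbol* $a\in L^\infty(\mathbb T^2)$ if for each $\epsilon>0$ there is a trigonometric polynomial $a'$ with
$$\|a-a'\|_{L^2}<\epsilon,\qquad\limsup_{N\to\infty}\|X-\operatorname{Op}(a')\|_2<\epsilon.$$
We then write $X\approx a$. By definition, this relation is closed under simultaneous approximation of $X$ in $\limsup\|\cdot\|_2$ and of $a$ in $L^2$.

**Lemma 3.1.** *Suppose $X\approx a$.*

*(a) Symbols respect linear combinations, adjoints and products, and $N^{-1}\operatorname{Tr}X\to\int a\,d\mu$.*

*(b) If $F$ is Riemann integrable on $\mathbb T$, then $F(\hat p)\approx F(p)$ and $F(\hat q)\approx F(q)$. If $X$ is hermitian, and $F$ is a bounded Borel function continuous at $a(z)$ for almost every $z$, then $F(X)\approx F\circ a$.*

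*(c) $U_i^{-1}XU_i\approx a\circ\Psi_i$.*

*(d) If $a$ vanishes almost everywhere on the fixed point set of $\Psi=\Psi_{i_n}\circ\dots\circ\Psi_{i_1}$, then $N^{-1}\operatorname{Tr}(U_{i_n}\cdots U_{i_1}X)\to0$.*

*Proof.* Part (a) follows from (2.1). For products, use
$$\|XY-\operatorname{Op}(a')\operatorname{Op}(a'')\|_2\le\|X-\operatorname{Op}(a')\|_2\|Y\|+\|\operatorname{Op}(a')\|\,\|Y-\operatorname{Op}(a'')\|_2,$$
and choose $a'$ before $a''$.

The first statement of (b) follows by approximating $F$ in $L^2$ by trigonometric polynomials and taking Riemann sums. For the second, (a) shows that the eigenvalue distribution of $X$ converges to the distribution of $a$. For every polynomial $F_0$ we therefore have $\|F(X)-F_0(X)\|_2\to\|(F-F_0)\circ a\|_{L^2}$, and the latter can be made arbitrarily small.

For (c), note that $U_2$ commutes with $e(\hat q)$ and that
$$U_2^{-1}e(\hat p)U_2=e\big(-N[V_2(\hat q+N^{-1})-V_2(\hat q)]\big)\,e(\hat p).$$
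The multiplier tends to $e(f_2)$ locally uniformly outside a closed null set, so the right side has symbol $e(p+f_2(q))$. Products and approximation give the general case, since $\Psi_2$ preserves $\mu$. The argument for $U_1$ is the same.

For (d), write $A=U_{i_n}\cdots U_{i_1}$. If $a',a''$ are smooth, then
$$Y=A^{-1}\operatorname{Op}(a')A\operatorname{Op}(a'')-\operatorname{Op}(a'')\operatorname{Op}(a')$$
satisfies $\operatorname{Tr}AY=0$ and $Y\approx(a'\circ\Psi-a')a''$. A function orthogonal to all these symbols is supported on the fixed point set. Hence $a$ lies in their closed linear span. Since $N^{-1}|\operatorname{Tr}AX|\le\|X-Y\|_2$ whenever $\operatorname{Tr}AY=0$, the claim follows. ∎

## 4. The sum of two projections

Let $p_N,q_N$ be the midpoints of the runs of lattice points in $I_1,I_2$, and let $\kappa=\cos(\pi/N)$. Grünbaum's matrix [12] may be written as $L=\frac12(C_1C_2+C_2C_1)$, where
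$$C_1=\cos2\pi(\hat p-p_N)-\kappa\cos\frac{\pi n_1}N,\qquad C_2=\cos2\pi(\hat q-q_N)-\kappa\cos\frac{\pi n_2}N.$$
We have $L=\operatorname{Op}(H_N)$ for trigonometric polynomials $H_N\to H$ of bounded degree. Testing against functions of $p$, functions of $q$, and polynomials in $H$ gives the following facts about sequences of unit vectors $\psi$.

**(C1)** If $P_i^\perp\psi\to0$, then $\psi$ concentrates on $\{h_i\ge0\}$. If $P_i\psi\to0$, it concentrates on $\{h_i\le0\}$.

**(C2)** If the spectral measures of $\psi$ for $L$ concentrate on a closed set $B$, then $\psi$ concentrates on $H^{-1}(B)$.

In the position basis $L$ is cyclic tridiagonal. Its diagonal entries are $-b_1h_2(Q/N)+O(1/N)$. The entry linking $Q$ to $Q+1$ has modulus
$$\beta(Q)=\frac\kappa2\Big|\cos2\pi\Big(\frac{Q+1/2}N-q_N\Big)-\cos\frac{\pi n_2}N\Big|=\kappa\Big|\sin\frac{\pi k}N\sin\frac{\pi(k-n_2)}N\Big|,\tag{4.1}$$
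where $k=Q+\frac12-Nq_N+\frac{n_2}2$ is an integer. This vanishes exactly for the two links joining $I_2$ to $I_2^c$. Thus $L$ commutes with $P_2$, and by symmetry with $P_1$. Its restrictions $L_+$ and $L_-$ to the ranges of $P_2$ and $P_2^\perp$ are tridiagonal with non-zero off-diagonal entries, so they have simple spectrum.

In this section, limits may be taken along subsequences of $N$.

**Lemma 4.1.** *Let $u$ be a unit eigenvector of $L_+$ with eigenvalue $\lambda\to E\ge0$. At either end site of $I_2$,*
$$|u|=\exp\Big(-\frac N2\int_{I_2}\gamma_E\,dq+o(N)\Big).$$
*The same holds for $L_-$ and $I_2^c$.*

*Proof.* The two cases are alike, and we treat $L_+$. Number the sites $1,\dots,n$, and let $\beta_1,\dots,\beta_{n-1}$ be the moduli of the links. By (4.1), the sum $N^{-1}\sum\log\beta_k$ over any sub-arc tends to the integral of $\log(|h_2|/2)$ over that sub-arc.

We begin with the upper bound, which is trivial for $E=0$. Let $E>0$, and let $I'$ be a closed initial segment of the arc on which $\max_pH<E$. Suppose it contains the first $k$ sites, and let $L^{(k)}$ be the leading $k\times k$ block of $L_+$. The three-term recurrence gives
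$$1\ge|u(k+1)|=|u(1)|\,\frac{|\det(\lambda-L^{(k)})|}{\beta_1\cdots\beta_k}.$$
Since $\max_pH=-b_1h_2+|h_2|$, Gershgorin's theorem keeps the spectrum of $L^{(k)}$ a fixed distance below $E$. By Lemma 3.1,
$$\frac1N\log\det(\lambda-L^{(k)})\to\int_{\mathbb T\times I'}\log(E-H)\,d\mu.$$
Hence (2.2) yields $|u(1)|\le\exp(-N\int_{I'}\gamma_E+o(N))$. The function $|h_2|$ is symmetric and unimodal on the arc, so $\int_{I'}\gamma_E$ can be taken arbitrarily close to $\frac12\int_{I_2}\gamma_E$. The same bound holds for $u(n)$.

For the lower bound, the residue at $\lambda$ of the corner entry of the resolvent gives
$$|u(1)u(n)|=\frac{\beta_1\cdots\beta_{n-1}}{\prod_{\lambda'\ne\lambda}|\lambda-\lambda'|},$$
where $\lambda'$ runs over the other eigenvalues of $L_+$. Bound $|\lambda-\lambda'|$ by $\max(|\lambda-\lambda'|,\epsilon)$, apply Lemma 3.1, and let $\epsilon\to0$. We obtain
$$\limsup\frac1N\sum_{\lambda'\neq\lambda}\log|\lambda-\lambda'|\le\int_{\mathbb T\times I_2}\log|E-H|\,d\mu.$$
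Therefore $|u(1)u(n)|\ge\exp(-N\int_{I_2}\gamma_E-o(N))$. Together with the two upper bounds this proves the lemma. ∎

Each eigenspace of $L$ has dimension at most two and is invariant under $P_1$ and $P_2$. Either it is spanned by joint eigenvectors of $P_1$ and $P_2$, on which $G$ equals $0$, $1$ or $2$, or it is what we call a *doublet*. A doublet has orthonormal bases $u,w$ and $y,y'$ with
$$P_2u=u,\quad P_2w=0,\qquad P_1y=y,\quad P_1y'=0,$$
$$u=cy+\sigma y',\qquad w=-\sigma y+cy',\tag{4.2}$$
where $c,\sigma\in(0,1)$ and $c^2+\sigma^2=1$. The eigenvalues of $G$ on a doublet are $g$ and $2-g$, where $g=1-c=\sigma^2/(1+c)$. We denote its $L$-eigenvalue by $\lambda$.

**Proposition 4.2.** *Uniformly over all doublets,*
$$-\frac1N\log g=\tau(\max(\lambda,0))+o(1),\qquad\lambda\le E_*+o(1).$$
*If $g\to0$, then $\lambda\ge-o(1)$.*

*Proof.* By compactness we may assume $\lambda\to E$. Applying (C1) and (C2) to $u$ and to $w$ gives $E\le E_+$ and $E\le E_-$. Applied to $u$, they also show that $\sigma\to0$ forces $E\ge0$, and that $c\to0$ forces $E\le0$. This proves the last two assertions, and the first when $E<0$.

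Let $E\ge0$, and put $t=e(\hat p-p_N)$. Since $t$ is a multiple of the shift, $|\langle tw,u\rangle|$ is the product of one end value of $|u|$ and one of $|w|$. By Lemma 4.1 it equals $\exp(-N\tau(E)/2+o(N))$. On the other hand $t$ commutes with $P_1$, so (4.2) gives
$$\langle tw,u\rangle=-c\sigma\big(\langle ty,y\rangle-\langle ty',y'\rangle\big).$$
The bracket has modulus at most $2$. Its real part is at least
$$\cos\frac{\pi(n_1-1)}N-\cos\frac{\pi(n_1+1)}N\gg\frac1N.$$
Hence $c^2\sigma^2=\exp(-N\tau(E)+o(N))$. If $E>0$, then $c$ is bounded away from zero and the claim follows. If $E=0$, it follows from $c^2\sigma^2\le2g\le2$. ∎

Define
$$\Pi_s=\chi_{[0,s]}(G),\qquad\Pi'_s=\chi_{[0,s]}(2-G),\qquad s(E)=\exp(-N\tau(E)).$$

**Proposition 4.3.** *For $0<E<E_*$ we have $\Pi_{s(E)}\approx\chi_{\mathcal D(E)}$ and $\Pi'_{s(E)}\approx\chi_{\mathcal D'(E)}$.*

*Proof.* By Lemma 3.1, the projections $P_2\chi_{(E,\infty)}(L)$ and $P_2^\perp\chi_{(E,\infty)}(L)$ have symbols $\chi_{\mathcal D(E)}$ and $\chi_{\mathcal D'(E)}$. Let $N$ be large. By (C1) and (C2), an eigenvector of $L_+$ with $\lambda>E$ is not annihilated by $P_1$. It therefore lies in $\ker G$ or in a doublet. Likewise, an eigenvector of $L_-$ with $\lambda>E$ lies in $\ker(2-G)$ or in a doublet.

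By (2.3), the number of doublets with $\lambda>E$ is thus $N\mu(\mathcal D(E))+o(N)$ if $\ell_1+\ell_2\le1$, and $N\mu(\mathcal D'(E))+o(N)$ otherwise. Add the dimensions (2.3), and use Proposition 4.2 and Lemma 2.1. In both cases,
$$\operatorname{rank}\Pi_{s(E)}=N\mu(\mathcal D(E))+o(N),\qquad\operatorname{rank}\Pi'_{s(E)}=N\mu(\mathcal D'(E))+o(N).$$

Now let $E'>E$. A doublet with $\lambda>E'$ has $g\le s(E)$. Since $\langle Gu,u\rangle=\sigma^2$, its vector $u$ lies within $\sigma=o(1)$ of the range of $\Pi_{s(E)}$. Consequently
$$\|\Pi_{s(E)}-P_2\chi_{(E',\infty)}(L)\|_2^2\to\mu(\mathcal D(E))-\mu(\mathcal D(E')).$$
Let $E'\downarrow E$. The proof for $\Pi'_{s(E)}$ is the same, with $w$ in place of $u$. ∎

The next lemma is needed only for Theorem 8.2. Its proof is a simple displacement rank argument, cf. [4].

**Lemma 4.4.** *For each $\eta>0$ there is $\epsilon>0$ such that, for large $N$, any two distinct doublets with $g\le\tilde g\le\exp(-\eta N)$ satisfy $\tilde g\ge(1+\epsilon)g$.*

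*Proof.* Otherwise $\tilde\sigma/\sigma\to1$ and $c,\tilde c\to1$ along a subsequence. Choose a unit vector $u_0=\alpha u+\tilde\alpha\tilde u$ which vanishes at the last site of $I_2$. Define $w_0,y_0,y_0'$ with the same coefficients. By (4.2),
$$0=\langle tw_0,u_0\rangle=-\sigma\big(\langle ty_0,y_0\rangle-\langle ty_0',y_0'\rangle+o(1)\big).$$
Taking real parts gives $\int h_1\,dm_{y_0}-\int h_1\,dm_{y_0'}\to0$. However, $y_0'$ concentrates on $\{h_1\le0\}$. By Proposition 4.2, $y_0$ concentrates on the compact set $\{h_1\ge0,\ H\ge\tau^{-1}(\eta)\}$, on which $h_1>0$. This is a contradiction. ∎

## 5. Comparison of spectral projections

Put $s_j=|e(\theta_j)-1|$, so that $4|\theta_j|\le s_j\le2\pi|\theta_j|$. Let $\Lambda_s$ be the projection onto the span of the $\varphi_j$ with $s_j\le s$. In this section $N$ is fixed, and we compare $\Lambda_s$ with $\Pi_s$.

Let $\mathcal K=\operatorname{ran}P_1^\perp\oplus\operatorname{ran}P_2^\perp$, and define $T:\mathbb C^N\to\mathcal K$ by $T\psi=(P_1^\perp\psi,P_2^\perp\psi)$. Then $T^*T=G$. On $\mathcal K$ put
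$$\Omega=U_1\oplus U_2,\qquad Z=(1-U_1^{-1})\oplus(U_2-1),\qquad S=(-1)\oplus1.$$
Since $U_i$ is the identity on the range of $P_i$, we have
$$M:=U_1^{-1}(U-1)=T^*ZT.\tag{5.1}$$
Note that $\|Z\|\le2$, that $\|M\Lambda_s\|\le s$, and that $\|(1-\Lambda_s)\psi\|\le s^{-1}\|M\psi\|$.

Fix $s\in(0,1)$ and let $R=\chi_{[0,s]}(TT^*)$. The diagonal blocks of $TT^*$ are identities, so $STT^*S=2-TT^*$. Hence
$$SRS=\chi_{[2-s,2]}(TT^*),\qquad RSR=0.\tag{5.2}$$
The second quantum map is the unitary operator
$$W_s=(1-2R)\,\Omega$$
on $\mathcal K$. Let $d(s,\delta)$ be the number of its eigenvalues at distance less than $2\delta$ from $1$.

**Lemma 5.1.** *For $\xi=(\xi_1,\xi_2)\in\mathcal K$ put $\xi^\flat=(U_1^{-1}\xi_1,\xi_2)$. Then*
$$(W_s-1)\xi^\flat=(1-RS)(1-R)Z\xi-2R\xi.\tag{5.3}$$
*The compression $Z_s$ of $Z$ to $\ker R$ has at most $d(s,\delta)$ singular values smaller than $\delta$.*

*Proof.* Directly from the definitions,
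$$(\Omega-1)\xi^\flat=Z\xi,\qquad\Omega\xi^\flat=\xi+\tfrac12(1+S)Z\xi.\tag{5.4}$$
Therefore $(W_s-1)\xi^\flat=Z\xi-2R\xi-R(1+S)Z\xi$. This is (5.3), because $RSR=0$.

For $\xi\in\ker R$ it follows that $\|(W_s-1)\xi^\flat\|\le2\|Z_s\xi\|$. The map $\xi\mapsto\xi^\flat$ is an isometry, so the min–max principle gives the second claim. ∎

**Proposition 5.2.** *Let $0<\delta\le1$ and $K\ge1$. Each of the matrices*
$$(1-\Pi_{K^2s})\Lambda_s,\qquad(1-\Lambda_s)\Pi_{s/K^2}$$
*has at most $d(s,\delta)$ singular values larger than $8/(K\delta)$.*

*Proof.* Let $\psi$ be a unit vector in the range of $\Lambda_s$, and put $\xi=T\psi$. Then
$$\|R\xi\|\le\sqrt s,\qquad\|(1-R)Z\xi\|\le s^{-1/2}\|T^*Z\xi\|\le\sqrt s.$$
Thus $\|Z_s(1-R)\xi\|\le3\sqrt s$. Require $(1-R)\xi$ to be orthogonal to the right singular vectors of $Z_s$ with singular value below $\delta$. This imposes at most $d(s,\delta)$ linear conditions on $\psi$. Under these conditions,
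$$\|(1-\Pi_{K^2s})\psi\|\le\frac{\|(1-R)\xi\|}{K\sqrt s}\le\frac3{K\delta}.$$

Next let $\psi$ be a unit vector in the range of $\Pi_{s/K^2}$, so that $\xi=T\psi$ has norm at most $\sqrt s/K$. Require $(1-R)Z\xi$ to be orthogonal to the left singular vectors of $Z_s$ with singular value below $\delta$. This is again at most $d(s,\delta)$ conditions. There is then $\xi_0\in\ker R$ with
$$(1-R)Z(\xi+\xi_0)=0,\qquad\|\xi_0\|\le\frac{2\sqrt s}{K\delta}.$$
Write $\xi_0=T\psi_0$ with $\|\psi_0\|\le s^{-1/2}\|\xi_0\|\le2/(K\delta)$. Since $Z(\xi+\xi_0)$ lies in the range of $R$,
$$\|M(\psi+\psi_0)\|\le2\sqrt s\,\|\xi+\xi_0\|\le\frac{6s}{K\delta}.$$
Hence $\|(1-\Lambda_s)\psi\|\le6/(K\delta)+\|\psi_0\|\le8/(K\delta)$. ∎

## 6. Trace asymptotics and Weyl's law

Let $\mathcal S_1=I_1^c\times\mathbb T$ and $\mathcal S_2=\mathbb T\times I_2^c$ be the strips on which the twists act. We shall see that $W_{s(E)}$ quantises the following map of their disjoint union: apply $\Psi_i$ on the sheet $\mathcal S_i$, and change sheet on landing in $\mathcal D'(E)$. We first show that periodic points of this map have measure zero.

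**Lemma 6.1.** *Assume (T), and let $i_1,\dots,i_n\in\{1,2\}$ with $n\ge1$. For $z_0\in\mathbb T^2$ put $z_k=\Psi_{i_k}(z_{k-1})$. The set of $z_0$ such that $z_n=z_0$ and $z_{k-1}\in\mathcal S_{i_k}$ for all $k$ has measure zero.*

*Proof.* Suppose not. At almost every point of this set the composition is smooth and the set has density one. Its derivative there is the identity.

On the other hand, the derivative is a product of shears
$$\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\alpha'&1\end{pmatrix},$$
where $\alpha$ is a value of $f_2'$ on $I_2^c$ and $\alpha'$ is a value of $-f_1'$ on $I_1^c$. The twists preserve $\mu$, so we may ignore values taken on null sets. By (T), each $f_i'$ has constant sign. Conjugating by a fixed diagonal matrix, we may assume $\alpha,\alpha'>0$ in case (i), and $\alpha\ge2$, $\alpha'\le-2$ in case (ii).

In case (i) the product has a positive off-diagonal entry. In case (ii) we use the classical ping-pong argument. Merge neighbouring shears of the same type. Apply the product to $(1,\pm1)$, with the sign chosen so that the first shear increases the modulus of a coordinate. By induction, after each shear the coordinate just changed is strictly the larger in modulus. In neither case is the product the identity. ∎

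The next step applies the trace method of [14, §5] to $W_s$.

**Proposition 6.2 (Trace asymptotics).** *Assume (T), and let $s=s(E)$ with $0<E<E_*$. Then $N^{-1}\operatorname{Tr}W_s^n\to0$ for every $n\ne0$. Consequently*
$$\limsup_{N\to\infty}\frac{d(s,\delta)}N\le2\delta\qquad(0<\delta\le1).\tag{6.1}$$

*Proof.* By (5.2), $SRS=\frac12T\Pi_s'T^*+O(s)$ in operator norm. Regard the blocks $B_{ik}$ of $1-2R$ as $N\times N$ matrices. Then
$$B_{ik}=\delta_{ik}P_i^\perp-(-1)^{i+k}P_i^\perp\Pi_s'P_k^\perp+O(s).$$
By Proposition 4.3, $B_{ii}$ has symbol $\chi_{\mathcal S_i}-\chi_{\mathcal D'(E)}$, while $B_{12}$ and $B_{21}$ have symbol $\chi_{\mathcal D'(E)}$. In particular, the symbol of $B_{ik}$ vanishes outside $\mathcal S_i$.

For $n\ge1$,
$$\operatorname{Tr}W_s^n=\sum_{i_1,\dots,i_n}\operatorname{Tr}\big(U_{i_n}B_{i_ni_{n-1}}\cdots U_{i_2}B_{i_2i_1}U_{i_1}B_{i_1i_n}\big).$$
By Lemma 3.1(c), each term has the form $\operatorname{Tr}(U_{i_n}\cdots U_{i_1}X)$, where the symbol of $X$ vanishes at $z_0$ unless $z_{k-1}\in\mathcal S_{i_k}$ for all $k$. Lemmas 6.1 and 3.1(d) show that the term is $o(N)$. Negative $n$ follow by complex conjugation.

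By Weyl's criterion, the eigenvalues of $W_s$ equidistribute on the unit circle. There are at most $2N$ of them, and the arc $|z-1|<2\delta$ has normalised length at most $\delta$. ∎

Put $\tau_j=-N^{-1}\log s_j$, which may be $+\infty$. Define $E_j\in[0,E_*]$ by letting $\tau(E_j)$ be the point of $[0,\tau(E_*)]$ nearest to $\tau_j$.

**Theorem 6.3 (Weyl's law).** *Assume (T).*

*(a) For $0<E<E_*$ we have $\Lambda_{s(E)}\approx\chi_{\mathcal D(E)}$. In particular, for all $a\in C^\infty(\mathbb T^2)$,*
$$\lim_{N\to\infty}\frac1N\sum_{j:\ \tau_j\ge\tau(E)}\langle\operatorname{Op}(a)\varphi_j,\varphi_j\rangle=\int_{\mathcal D(E)}a\,d\mu.$$

*(b) If $j/N\to x$, then $E_j\to\min(E(x),E_*)$. If moreover $x>x_*$, then*
$$\lim_{N\to\infty}\frac1N\log\frac1{|\theta_j|}=\tau(E(x)).$$

*Proof.* Choose $0<E'<E<E''<E_*$, and write $\Lambda=\Lambda_{s(E)}$. The ratios $s(E')/s(E)$ and $s(E)/s(E'')$ tend to infinity, so we may apply Proposition 5.2 with $K\to\infty$. By (6.1), both
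$$\|(1-\Pi_{s(E')})\Lambda\|_2^2\qquad\text{and}\qquad\|(1-\Lambda)\Pi_{s(E'')}\|_2^2$$
have upper limit at most $2\delta$. Since $\delta$ is arbitrary, both tend to zero. Therefore
$$\Lambda=\Pi_{s(E'')}+(\Pi_{s(E')}-\Pi_{s(E'')})\Lambda+o(1)$$
in the norm $\|\cdot\|_2$. Proposition 4.3 now gives
$$\limsup\|\Lambda-\Pi_{s(E'')}\|_2^2\le\mu(\mathcal D(E'))-\mu(\mathcal D(E'')).$$
Letting $E',E''\to E$ proves (a).

Taking traces, we find $\#\{j:E_j\ge E\}=N\mu(\mathcal D(E))+o(N)$ for all $0<E<E_*$. Since $E_j$ is non-increasing in $j$, the first claim of (b) follows. If $x>x_*$, then $E_j<E_*$ for large $N$, and so $\tau_j=\tau(E_j)+O(1/N)$. ∎

## 7. Localization

**Theorem 7.1.** *Assume (T), and take any orthonormal eigenbasis labelled as in (1.1). There are sets*
$$J_N\subset\{j:x_*N<j\le\ell_1\ell_2N\},\qquad\frac{\#J_N}N\to\ell_1\ell_2-x_*,$$
*with the following property. If $j\in J_N$ and $j/N\to x$, then $\varphi_j$ concentrates on $\Gamma_x$.*

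*Proof.* Define the hermitian matrix $\mathsf E$ by $\mathsf E\varphi_j=E_j\varphi_j$. Then
$$\mathsf E=\int_0^{E_*}\Lambda_{s(E)}\,dE.$$
The Riemann sums converge in operator norm, uniformly in $N$. By Theorem 6.3, $\mathsf E$ has symbol $\chi_{\mathcal D_1}\min(H,E_*)$.

Let $\mathsf P$ be the projection onto the span of the $\varphi_j$ with $x_*N<j\le\ell_1\ell_2N$. The rank of its difference from $\Lambda_{s(\epsilon)}-\Lambda_{s(E_*-\epsilon)}$, divided by $N$, has an upper limit which tends to zero with $\epsilon$. The symbol of $\mathsf P$ is therefore the characteristic function of $\mathcal D_1\setminus\mathcal D(E_*)$.

On this set the symbols of $G$ and of $L-\mathsf E$ both vanish. Hence
$$\frac1N\sum_{x_*N<j\le\ell_1\ell_2N}\Big(\|G\varphi_j\|^2+\|(L-E_j)\varphi_j\|^2\Big)=\|G\mathsf P\|_2^2+\|(L-\mathsf E)\mathsf P\|_2^2\to0.$$
By Chebyshev's inequality, the summands tend to zero uniformly once $o(N)$ indices are removed. Let $J_N$ consist of the remaining indices.

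For $j\in J_N$ with $j/N\to x$, we have $E_j\to E(x)$ by Theorem 6.3(b). By (C1) and (C2), $\varphi_j$ concentrates on $\overline{\mathcal D_1}\cap\{H=E(x)\}$. ∎

For $I_1=I_2=(0,\frac12)$ we have $H=\sin2\pi p\sin2\pi q$ and $x_*=0$. This gives the statements (1.2) and (1.3) of the introduction.

Some hypothesis such as (T) is necessary. Take $V_i=\frac12\chi_{I_i^c}$ and $N$ odd, so that $U=(2P_1-1)(2P_2-1)$. On each doublet $U$ is a rotation by $2\arcsin\sigma$. The exponents are then halved, and the eigenstates $(u\pm iw)/\sqrt2$ have half of their mass outside the island.

## 8. Generic integration constants

The classical map does not change when $V_i$ is replaced by $V_i+v\chi_{I_i^c}$ for $i=1,2$, with $v\in\mathbb R$. This replacement leaves $T$ and $R$ unchanged and multiplies $W_s$ by the scalar $e(-Nv)$. In this section $U$ denotes the resulting quantum map. Condition (T) is no longer assumed.

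We use the following consequence of a theorem of Zhu, Karnik, Davenport, Romberg and Wakin [21, Theorem 1]. For $0<\epsilon<\frac12$, the number of eigenvalues of $P_2P_1P_2$ in $[1-\epsilon,1]$ is at least
$$\ell_1\ell_2N-O\big(\log N\log(1/\epsilon)\big).\tag{8.1}$$
Their statement has $n_1$ odd; otherwise remove one frequency and use monotonicity. By the min–max principle, (8.1) is also a lower bound for the rank of $\Pi_\epsilon$.

**Theorem 8.1.** *Let $j_0=\#\{j:s_j\le N^{-11}\}$. For almost every $v$, the conclusions of Theorems 6.3 and 7.1 hold, and so do the following.*

*(a) We have $j_0=\ell_1\ell_2N+O(\log^2N)$, and*
$$\|P_1P_2\varphi_j\|^2=1-O(N^{-1})\quad(j\le j_0),\qquad\sum_{j>j_0}\|P_1P_2\varphi_j\|^2=O(\log^2N).$$

*(b) For large $N$, $\ker(U-1)=\ker G$. For every sequence $j\le j_0$ with $\theta_j\ne0$ and $j/N\to x$, the state $\varphi_j$ concentrates on $\Gamma_x$, and $\tau_j\to\tau(E(x))$.*

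*Proof.* As $s$ ranges over $(0,1)$, the projection $R$ takes at most $2N$ values. Each $W_s$ has at most $2N$ eigenvalues, and they rotate rigidly with $v$. So the set of $v\in[0,1]$ for which $d(s,N^{-4})>0$ for some $s$ has measure at most $4N^{-2}$.

By the Borel–Cantelli lemma, for almost every $v$ and all large $N$ we have $d(s,N^{-4})=0$ for every $s$. Proposition 5.2 with $K=N^5$ then gives
$$\|(1-\Pi_{N^{10}s})\Lambda_s\|\le\frac8N,\qquad\|(1-\Lambda_s)\Pi_{N^{-10}s}\|\le\frac8N\qquad(0<s<1).\tag{8.2}$$
This replaces the only use of (T) in the proofs of Theorems 6.3 and 7.1.

Take $s=N^{-11}$. The first bound in (8.2) gives $\langle G\varphi_j,\varphi_j\rangle=O(1/N)$ for $j\le j_0$. Hence
$$\|P_1P_2\varphi_j\|^2\ge1-3\langle G\varphi_j,\varphi_j\rangle=1-O(1/N).$$
The second bound and (8.1) give $j_0\ge\operatorname{rank}\Pi_{N^{-21}}\ge\ell_1\ell_2N-O(\log^2N)$. Part (a) now follows from
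$$\sum_{j=1}^N\|P_1P_2\varphi_j\|^2=\operatorname{Tr}P_1P_2=\frac{n_1n_2}N=\ell_1\ell_2N+O(1).$$

Letting $s\to0$ in (8.2) shows that the two kernels in (b) have the same dimension, so they coincide. Suppose $0<s_j\le N^{-11}$. Apply (8.2) with $s=s_j$ and with $s=s_j/2$. It follows that $\varphi_j$ lies within $16/N$ of the sum of the doublets with
$$\tfrac12N^{-10}s_j<g\le N^{10}s_j.$$
These doublets have $g\le1/N$ and $-N^{-1}\log g=\tau_j+o(1)$. By Proposition 4.2 they all satisfy $\lambda=E_j+o(1)$, and $\tau_j=\tau(E_j)+o(1)$. Thus $\|(L-E_j)\varphi_j\|\to0$. Finally, $j>\dim\ker G$ gives $x\ge x_*$, so $E_j\to E(x)$. Now apply (C1) and (C2). ∎

In particular, the smallest non-zero $|\theta_j|$ has exponent $\tau(E_*)$. For $\ell_1=\ell_2=\frac12$, formula (2.2) gives
$$\tau(1)=\frac2\pi\int_0^{\pi/2}\log(\sec y+\tan y)\,dy=\frac{4\mathsf G}\pi.$$

Our last result shows that the curves cannot be replaced by sets of zero length. The proof uses fractional moments, an idea due to Aizenman and Molchanov [1].

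**Theorem 8.2.** *Let $v$ be uniformly distributed in $[0,1]$, and choose the eigenbasis measurably in $v$. Let $j/N\to x\in(x_*,\ell_1\ell_2)$. Then every limit in distribution of the random measures $m_{\varphi_j}$ is almost surely absolutely continuous with respect to arc length on $\Gamma_x$.*

*Proof.* Let $\psi_1,\dots,\psi_N$ be an orthonormal joint eigenbasis of $G$ and $L$, with $G$-eigenvalues $g_1\le\dots\le g_N$. For $g_l>0$ put $\zeta_l=g_l^{-1/2}T\psi_l$. These are orthonormal eigenvectors of $TT^*$.

Let $k/N\to x$ and $s=g_k$. By Proposition 4.3, $-N^{-1}\log s\to\tau(E(x))\in(0,\infty)$. Put $\omega_l=\min(g_l/s,\,s/g_l)^{1/2}$. Lemma 4.4, with $\eta=\tau(E(x))/2$, shows that $\Pi_s$ has rank $k$ and that
$$\omega_l^{1/2}\le\rho^{|l-k|}\tag{8.3}$$
for all $l$ and large $N$, with $\rho<1$ depending only on $x$ and the arcs. For $g_l>\exp(-\eta N)$ this holds because $\omega_l$ is exponentially small in $N$.

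For almost every $v$, the number $1$ is not an eigenvalue of $W_s$, so $Z_s$ is invertible. Given $\alpha\in\operatorname{ran}R$ and $\beta\in\ker R$, there is then a unique $\xi$ with
$$R\xi=\alpha,\qquad(1-R)Z\xi=\beta.\tag{8.4}$$
By (5.3), $\xi^\flat=(W_s-1)^{-1}\zeta$, where $\zeta=(1-RS)\beta-2\alpha$. Moreover $\Omega\xi^\flat=(1-2R)(\xi^\flat+\zeta)$. By (5.4), both $\xi$ and $Z\xi$ are obtained from $\xi^\flat$ and $\zeta$ by uniformly bounded operators which do not depend on $v$.

The Kolmogorov–Smirnov inequality [7, Chapter 3] states that the Cauchy transform of a complex measure on the circle, of total variation at most one, is bounded in $L^{1/2}$ by an absolute constant. We apply it to the spectral measures of $W_s$. If $\alpha,\beta$ are independent of $v$ and have norm at most one, we obtain
$$\mathbb E\,|\langle\xi,\zeta_l\rangle|^{1/2}+\mathbb E\,|\langle Z\xi,\zeta_l\rangle|^{1/2}=O(1).\tag{8.5}$$
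The same holds with $Z^*$ in place of $Z$, since this amounts to inverting $U_1$ and $U_2$.

Given $\xi$, put $\psi=\sum_{l>k}g_l^{-1/2}\langle\xi,\zeta_l\rangle\psi_l$, so that $T\psi=(1-R)\xi$. Suppose first that $0<g_i\le s$, and solve (8.4) with $\alpha=\zeta_i$, $\beta=0$. Then $M(g_i^{-1/2}\psi_i+\psi)=T^*RZ\xi$, and hence
$$\|(1-\Lambda_s)\psi_i\|\le g_i^{1/2}\big(\|\psi\|+s^{-1}\|T^*RZ\xi\|\big)\le\omega_i\sum_{l:\,g_l>0}\omega_l\big(|\langle\xi,\zeta_l\rangle|+|\langle Z\xi,\zeta_l\rangle|\big).$$
If $g_i=0$, the left side vanishes. If $g_i>s$, solve (8.4) for $Z^*$ with $\alpha=0$, $\beta=\zeta_i$. Then $M^*\psi=g_i^{1/2}\psi_i+T^*RZ^*\xi$, and hence
$$\|\Lambda_s\psi_i\|\le g_i^{-1/2}\big(s\|\psi\|+\|T^*RZ^*\xi\|\big)\le\omega_i\sum_{l:\,g_l>0}\omega_l\big(|\langle\xi,\zeta_l\rangle|+|\langle Z^*\xi,\zeta_l\rangle|\big).$$
The left sides are at most one, so their squares are bounded by their square roots. With (8.3) and (8.5) we conclude that
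$$\mathbb E\,\|(\Lambda_{g_k}-\Pi_{g_k})\psi_i\|^2=O(\rho^{|i-k|}).\tag{8.6}$$

Summing over $i$ gives $\mathbb E\,|\operatorname{rank}\Lambda_{g_k}-k|=O(1)$. Fix $r\ge1$ and take $k=j\pm r$. With probability $1-O(1/r)$, the state $\varphi_j$ lies in the range of $\Lambda_{g_{j+r}}-\Lambda_{g_{j-r}}$. Using (8.6) once more,
$$\limsup_{N\to\infty}\ \mathbb E\sum_{|i-j|>2r}|\langle\varphi_j,\psi_i\rangle|^2=O(1/r).\tag{8.7}$$

By Propositions 4.2 and 4.3, each $\psi_i$ with $|i-j|\le2r$ concentrates on $\Gamma_x$. It is an eigenvector of $L$, and $N[L,\operatorname{Op}(a)]$ differs by $o(1)$ from a fixed non-zero multiple of $\operatorname{Op}(\{H,a\})$. Its limit measures are therefore invariant under the Hamiltonian flow of $H$. Since $\Gamma_x$ is a single orbit of this flow, $m_{\psi_i}$ tends to the probability measure $\nu$ on $\Gamma_x$ whose density with respect to arc length is proportional to $|\nabla H|^{-1}$.

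By the Cauchy–Schwarz inequality and (8.7),
$$m_{\varphi_j}\le2\sum_{|i-j|\le2r}m_{\psi_i}+m',$$
where $m'$ is a positive measure of mass at most $2$, and of expected mass $O(1/r)$ for large $N$. Pass to a joint limit in distribution. Any limit of $m_{\varphi_j}$ is then bounded by $2(4r+1)\nu$ plus a measure of expected mass $O(1/r)$. Its singular part with respect to $\nu$ thus has expected mass $O(1/r)$ for every $r$, and so vanishes almost surely. ∎

## References

[1] M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, *Comm. Math. Phys.* 157 (1993).

[2] A. Bäcker, R. Ketzmerick, S. Löck and L. Schilling, Regular-to-chaotic tunneling rates using a fictitious integrable system, *Phys. Rev. Lett.* 100 (2008).

[3] A. H. Barnett, How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix?, *SIAM Rev.* 64 (2022).

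[4] B. Beckermann and A. Townsend, On the singular values of matrices with displacement structure, *SIAM J. Matrix Anal. Appl.* 38 (2017).

[5] A. Bouzouina and S. De Bièvre, Equipartition of the eigenfunctions of quantized ergodic maps on the torus, *Comm. Math. Phys.* 178 (1996).

[6] R. Burton and R. W. Easton, Ergodicity of linked twist maps, *Lecture Notes in Math.* 819 (1980).

[7] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[8] J. Galkowski, Quantum ergodicity for a class of mixed systems, *J. Spectr. Theory* 4 (2014).

[9] C. Garoni and S. Serra-Capizzano, *Generalized Locally Toeplitz Sequences: Theory and Applications*, Vol. I, Springer, 2017.

[10] S. Gomes, Percival's conjecture for the Bunimovich mushroom billiard, *Nonlinearity* 31 (2018).

[11] S. Gomes and A. Hassell, Semiclassical scarring on tori in KAM Hamiltonian systems, arXiv:1811.11346.

[12] F. A. Grünbaum, Eigenvectors of a Toeplitz matrix: discrete version of the prolate spheroidal wave functions, *SIAM J. Algebraic Discrete Methods* 2 (1981).

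[13] Z. Li and M. Zworski, Bouncing-ball modes in ergodic billiards, arXiv:2609.36501.

[14] J. Marklof and S. O'Keefe, Weyl's law and quantum ergodicity for maps with divided phase space, with an appendix by S. Zelditch, *Nonlinearity* 18 (2005), 277–304.

[15] I. C. Percival, Regular and irregular spectra, *J. Phys. B* 6 (1973).

[16] F. Przytycki, Ergodicity of toral linked twist mappings, *Ann. Sci. École Norm. Sup.* 16 (1983).

[17] G. Rivière, Remarks on quantum ergodicity, *J. Mod. Dyn.* 7 (2013).

[18] R. Shah and J. Urschel, On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices, arXiv:2604.15135.

[19] D. Slepian, Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case, *Bell System Tech. J.* 57 (1978).

[20] H. Yan, Crystalline eigenstates of a quantum piecewise-linear map on the torus, arXiv:2612.07485.

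[21] Z. Zhu, S. Karnik, M. A. Davenport, J. Romberg and M. B. Wakin, The eigenvalue distribution of discrete periodic time-frequency limiting operators, arXiv:1707.05344.
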